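\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\eps}{\varepsilon}

\title{Reaching the Christofides Ratio with\\ Any Number of Depot-Free Salesmen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Multiple TSP} (MTSP), the nodes of a metric space must be covered by at most $k$ closed tours of minimum total length. No depots are prescribed. For every fixed $\eps>0$ we give a randomized polynomial-time $(3/2+\eps)$-approximation, with $k$ part of the input. The best earlier ratio we know of is $2$, and the case $k=1$ is metric TSP.

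If each tour has a fixed price and their number is not limited, we obtain ratio $3/2$ deterministically. The same holds for \textsc{Multi-Depot TSP} when all clients have the same bottleneck distance to the depots. We do not reach $3/2$ for arbitrary multi-depot instances.

All three results come from one parity lemma. For any $k$ disjoint tours covering the nodes, a minimum spanning tree contains a forest with exactly $k$ components that costs no more than the tours and has an even number of odd-degree nodes on every tour except at most two.
\end{abstract}

\section{Introduction}

This paper asks how much of the Christofides--Serdyukov guarantee for the metric traveling salesman problem survives when there are many salesmen. Throughout, $(V,c)$ is a metric on $n$ nodes with rational distances, viewed as a complete graph. Distinct nodes may be at distance zero. A \emph{tour} is a cycle. A single node is a tour of cost zero, and two nodes joined by a doubled edge form a tour as well.

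The main problem is \textsc{Multiple TSP} (MTSP). The input is $(V,c)$ and an integer $1\le k\le n$, and the task is to cover $V$ by at most $k$ node-disjoint tours of minimum total cost. The salesmen may be stationed anywhere. Asking for exactly $k$ tours gives the same problem, since a node can be split off its tour without increasing the cost.

The second problem is \textsc{Multi-Depot TSP} (MDTSP). Here $V$ is divided into \emph{depots} and \emph{clients}. Each tour contains exactly one depot, and the tours together must visit all clients at minimum total cost.

\subsection{Previous Work}

For one salesman, Christofides and Serdyukov achieved ratio $3/2$ \cite{Chr76,Ser78}, and Karlin, Klein and Oveis Gharan improved this by a very small constant \cite{KKO21}. Frieze extended the ratio $3/2$ to many salesmen who share one depot \cite{Fri83}.

Salesmen in different places are harder to handle. For a constant number of depots, Xu and Rodrigues obtained ratio $3/2$ for MDTSP \cite{XR15}, and Traub, Vygen and Zenklusen reduced the problem to TSP with a loss of $\eps$ \cite{TVZ22}. Deppert, Kaul and Mnich obtained $3/2+\eps$ in time that is fixed-parameter tractable in the number of depots \cite{DKM23}. These results apply to MTSP for constant $k$, since one can guess a node on each tour.

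B\"ohm, Friggstad, M\"omke and Spoerhase \cite{BFMS25} studied an unbounded number of salesmen with prescribed endpoints, and asked whether the ratio $2$ for MDTSP can be beaten. Zhao, Liu and Xiao answered this with ratio $1+1/\sqrt2$ \cite{ZLX26}. Alimi and Ruderer then went below $2$ for arbitrary pairs of endpoints \cite{AR26}. For MDTSP in shortest-path metrics of unweighted graphs, Dahlmeier, Luqu\'e, Pabst and Vargas Koch reached $3/2$ \cite{DLPV26}.

MTSP is also known as the minimum-weight $k$-size cycle cover problem. Doubling a cheapest forest with $k$ components gives ratio $2$; see Khachay and Neznakhina \cite{KN16}, and \cite{BMV22} for related variants. We know of no better ratio when $k$ is part of the input.

The recent algorithms for MDTSP do not directly help. Placing a private depot at distance $f/2$ from each node turns the limit on the number of tours into a price $f$ per tour, but this Lagrangian relaxation has a gap of $2$. To see this, take the metric of an $n$-cycle with unit edges, and let $k=n-d$ with $1\le d\le n/2$. A tour on $j$ nodes costs at least $\min\{2(j-1),n\}$, so the optimum is $2d$. A suitable mixture of the Hamiltonian cycle and the $n$ one-node tours has $k$ tours on average, and it costs only $dn/(n-1)$.

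\subsection{Our Results}

Our main result shows that, without depots, an arbitrary number of salesmen costs only an $\eps$ over the Christofides--Serdyukov ratio.

\begin{thm}\label{thm:main}
For every fixed $\eps>0$, a randomized polynomial-time algorithm finds a feasible MTSP solution that, with high probability, costs at most $(3/2+\eps)\cdot\OPT$. Here $k$ is part of the input.
\end{thm}

The running time is $n^{2^{O(1/\eps)}}$ times a polynomial in the input size. If tours have a price and their number is not limited, we need neither randomness nor $\eps$.

\begin{thm}\label{thm:price}
Given $(V,c)$ and $f\ge0$, a deterministic polynomial-time algorithm covers $V$ by some number $p'$ of tours, of total cost $C$, such that
\[ C+f\cdot p'\le \tfrac32\cdot c(Q)+f\cdot p \]
for every $p$ and every cover $Q$ of $V$ by $p$ node-disjoint tours.
\end{thm}

For an MDTSP instance, let $\beta_{\min}$ be the smallest distance between a client and a depot. Let $\beta_{\max}$ be the smallest number such that every client can reach a depot along edges of cost at most $\beta_{\max}$. These are the smallest and the largest bottleneck distance from a client to the depots.

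\begin{thm}\label{thm:depot}
A deterministic polynomial-time algorithm finds an MDTSP solution of cost at most $\frac32\cdot\OPT+2p\cdot(\beta_{\max}-\beta_{\min})$, where $p$ is the number of tours that visit a client in an optimal solution. In particular, it is a $3/2$-approximation if $\beta_{\min}=\beta_{\max}$.
\end{thm}

Unweighted graphs have $\beta_{\min}=\beta_{\max}=1$, so this extends the multi-depot result of \cite{DLPV26}. Theorem~\ref{thm:depot} does not improve the best known ratio for general MDTSP.

The three theorems rest on the following parity lemma. Write $\comp(K)$ for the number of components of $(V,K)$. Call $K$ \emph{even on} a set $S\subseteq V$ if $S$ contains an even number of nodes that have odd degree in $K$. Equivalently, an even number of edges of $K$ have exactly one end in $S$.

\begin{thm}\label{thm:parity}
Let $G=(V,E)$ be a graph with nonnegative edge costs $c$, and let $F$ consist of a minimum spanning tree of each component of $G$. Let $P$ be a multiset of edges of $G$, and let $V_1,\dots,V_p$ be the components of $(V,P)$.
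\begin{enumerate}
\item[(a)] For every $f\ge0$ there is a $K\subseteq F$ that is even on every $V_i$ and satisfies $c(K)+f\cdot\comp(K)\le c(P)+f\cdot p$.
\item[(b)] There is a $K\subseteq F$ with $\comp(K)=p$ and $c(K)\le c(P)$ that is even on all $V_i$, or on all but two. In the latter case, the two exceptions lie in the same component of $G$.
\end{enumerate}
\end{thm}

The forest $F$ does not depend on $P$. An algorithm can therefore compute $F$ first and search inside it afterwards.

\subsection{Overview of our Algorithm}

Let $Q$ be an optimal set of tours. Half of $Q$ suffices to correct the degree parities of a forest, provided the forest is even on each tour of $Q$. A cheapest forest with $k$ components need not have this property. We therefore choose the forest and its parity correction together. We fix a minimum spanning tree $F$ and look for a cheapest pair $(K,J)$ such that $K\subseteq F$ and all degrees in $K+J$ are even.

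With a price on each component of $K$, this is a matching problem, and Theorem~\ref{thm:parity}(a) bounds its optimum. This gives Theorems~\ref{thm:price} and~\ref{thm:depot}.

With a prescribed number of components it becomes an exact matching problem, and Theorem~\ref{thm:parity}(b) leaves two tours with the wrong parity. One edge between them repairs this, but that edge may be as long as a constant fraction of $\OPT$. To make it short, we first partition the metric at random into regions of diameter at most $\eps\cdot\OPT$ and build $F$ inside the regions. The partition cuts $O(\eps^{-1}\log n)$ edges of $Q$ in expectation, so we end up with about that many surplus tours.

If the edges of a cheapest $k$-component forest are short, the surplus tours can be merged cheaply. Otherwise $Q$ has only $O_\eps(\log n)$ edges whose length is comparable to the longest forest edge or larger. In that case we find a substitute for these edges by color coding.

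Several ideas come from earlier work. Letting the parity correction remove edges is due to M\"omke and Svensson \cite{MS16}, and deleting tree edges before correcting parity is central to the work of Seb\H{o} and van Zuylen \cite{SvZ19}. Forest edges between different optimal tours are the obstacle addressed in \cite{XR15,DKM23,ZLX26}. Toggling part of a cycle to hit an exact cardinality resembles Yuster's argument for almost exact matchings \cite{Yus12}. Random partitions, exact matching and color coding \cite{AYZ95} are used in their standard forms. The contribution here is Theorem~\ref{thm:parity} and the way these tools remove its two exceptions.

\subsection{Notation and Preliminaries}

For multisets of edges $A$ and $B$, we write $A+B$ for their union with multiplicities and $\odd(A)$ for the set of nodes of odd degree in $A$. We call $A$ \emph{even} if $\odd(A)=\emptyset$. Shortcutting an Euler tour of each component turns an even multiset $A$ into $\comp(A)$ disjoint tours that cover $V$ and cost at most $c(A)$ in total.

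An \emph{$O$-join} is an edge set $J$ with $\odd(J)=O$. A minimum-weight $O$-join in a multigraph can be found in polynomial time, also when some weights are negative \cite{EJ73}, \cite[Chapter~29]{Sch03}. We use the usual bound on joins in the following form.

\begin{lem}\label{lem:join}
Let $Q$ be a set of node-disjoint tours covering $V$. Let $K$ and $A$ be multisets of edges such that $K$ is even on every component of $(V,Q+A)$. Then there is an $\odd(K)$-join $J$ with $c(J)\le c(A)+c(Q)/2$.
\end{lem}
\begin{proof}
Contract each tour of $Q$ to a node, and mark it if $K$ is not even on that tour. In the graph formed by $A$ on these nodes, every component has an even number of marked nodes. So some $A'\subseteq A$ has odd degree exactly at the marked nodes, and $K+A'$ is even on every tour.

On each tour that meets $\odd(K+A')$, these nodes divide the tour into an even number of segments. Take the cheaper of the two alternating classes of segments. Add $A'$ to the chosen segments and remove pairs of parallel edges. The result is an $\odd(K)$-join of the stated cost.
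\end{proof}

We also use two known theorems.

\begin{thm}[Bartal \cite{Bar96}; see also \cite{FRT04}]\label{thm:partition}
There is a constant $a\ge1$ with the following property. Given a metric on $n\ge2$ nodes and $\Delta>0$, one can sample in polynomial time a partition into parts of diameter at most $\Delta$ such that any two nodes $u,v$ are separated with probability at most $a\ln n\cdot c(u,v)/\Delta$.
\end{thm}

\begin{thm}[Mulmuley, Vazirani and Vazirani \cite{MVV87}; see also \cite{CGM92}]\label{thm:exact}
Given a graph with nonnegative integer edge weights and an integer $W$, a randomized algorithm finds a perfect matching of weight exactly $W$ with probability at least $1/2$, provided one exists. Its running time is polynomial in the size of the graph and the largest weight.
\end{thm}

\begin{lem}\label{lem:exact}
Theorem~\ref{thm:exact} also holds for even edge sets of a loopless multigraph in place of perfect matchings.
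\end{lem}
\begin{proof}
Let $w$ denote the weights. For each edge $e=uv$, create nodes $e_u$ and $e_v$ and join them by an edge of weight $0$. For any two distinct edges $e,e'$ at a node $v$, join $e_v$ and $e'_v$ by an edge of weight $w(e)+w(e')$.

Given a perfect matching, select those $e=uv$ for which $e_u$ is not matched to $e_v$. The selected edges are paired up at every node, so they form an even set, and the matching weighs twice as much as this set. Every even set arises in this way. Now apply Theorem~\ref{thm:exact} with target $2W$.
\end{proof}

\section{A Parity Lemma}\label{sec:parity}

Fix $G$, $F$, $P$ and $V_1,\dots,V_p$ as in Theorem~\ref{thm:parity}, and put $m=n-p$. Let $H$ be the multigraph obtained from $(V,F)$ by contracting each $V_i$ to a node, keeping loops and parallel edges. A set $K\subseteq F$ is even on $V_i$ exactly if the node $V_i$ has even degree in $K$, viewed as a subgraph of $H$. Since $F$ is a forest, $\comp(K)=n-|K|$.

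Run Kruskal's algorithm on $H$. Let $X$ be the set of accepted edges, and let $Y=F\setminus X$ be the set of rejected ones, including all loops.

\begin{lem}\label{lem:Y}
$|Y|=m$ and $c(Y)\le c(P)$.
\end{lem}
\begin{proof}
Let $G$ have $g$ components. Each $V_i$ lies inside one of them and $F$ connects each of them, so $H$ also has $g$ components. Hence $|F|=n-g$ and $|X|=p-g$, which gives $|Y|=m$.

The multiset $P$ connects each $V_i$, and $X$ connects each component of $H$. So $P+X$ connects each component of $G$. By minimality of $F$ we get $c(X)+c(Y)=c(F)\le c(P)+c(X)$.
\end{proof}

Thus $Y$ has the desired size and cost, but its parities are arbitrary. We repair them by trading expensive edges of $Y$ for cheaper edges of $X$. Number the edges of $Y$ so that $c(y_1)\le\dots\le c(y_m)$.

Let $\Gamma_j$ be the unique cycle of $H$ in $X\cup\{y_j\}$. If $y_j$ is a loop, then $\Gamma_j=\{y_j\}$. Put $K_0=\emptyset$ and $K_j=K_{j-1}\mathbin{\triangle}\Gamma_j$, where $\triangle$ is the symmetric difference.

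\begin{lem}\label{lem:K}
For $1\le j\le m$, the set $K_j$ is even on every $V_i$, it satisfies $K_j\cap Y=\{y_1,\dots,y_j\}$, and every edge of $\Gamma_1\cup\dots\cup\Gamma_j$ costs at most $c(y_j)$.
\end{lem}
\begin{proof}
A symmetric difference of cycles of $H$ has even degree at every node of $H$. The only edge of $Y$ on $\Gamma_\ell$ is $y_\ell$. Finally, Kruskal's algorithm rejected $y_\ell$ because the other edges of $\Gamma_\ell$ had already been accepted, so they cost at most $c(y_\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
For (a), let $j$ be the number of edges of $Y$ of cost at most $f$, and take $K=K_j$. By Lemma~\ref{lem:K}, $K$ is even on every $V_i$, it contains $y_1,\dots,y_j$, and all its edges cost at most $f$. Therefore
\[
\sum_{e\in K}(c(e)-f)\le\sum_{\ell=1}^{j}(c(y_\ell)-f)\le\sum_{\ell=1}^{m}(c(y_\ell)-f)\le c(P)-f\cdot(n-p).
\]
Adding $f\cdot n$ to both sides gives the claim.

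For (b), take $K=\emptyset$ if $m=0$. Otherwise $|K_0|<m\le|K_m|$, so there is a $j\ge1$ with $|K_{j-1}|<m\le|K_j|$. Start from $K_{j-1}$ and walk once around $\Gamma_j$. At each step, insert the current edge if it is absent and delete it if it is present. Each step changes the size by one and the walk ends with $K_j$, so at some point the set has exactly $m$ edges. Let $K$ be this set. Then $\comp(K)=p$.

The set $K$ differs from $K_{j-1}$ by all of $\Gamma_j$ or by a path along $\Gamma_j$. In the first case $K$ is even on every $V_i$. In the second case the exceptions are the two ends of the path. They lie in one component of $H$, and hence in one component of $G$.

None of $y_1,\dots,y_{j-1}$ lies on $\Gamma_j$, so they all belong to $K$. By Lemma~\ref{lem:K}, each of the other $m-j+1$ edges of $K$ costs at most $c(y_j)$. Hence
\[
c(K)\le\sum_{\ell<j}c(y_\ell)+(m-j+1)\cdot c(y_j)\le c(Y)\le c(P).\qedhere
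\]
\end{proof}

\section{Approximating Priced Tours and Multi-Depot TSP}\label{sec:price}

We begin with the simpler use of the parity lemma.

\begin{alg}[Tours with price $f$]\label{alg:price}\leavevmode
\begin{enumerate}
\item Compute a minimum spanning tree $F$.
\item Among all $K\subseteq F$ and all edge sets $J$ such that $K+J$ is even, find a pair minimizing $c(K)+f\cdot\comp(K)+c(J)$.
\item Shortcut $K+J$ to tours.
\end{enumerate}
\end{alg}

For Step 2, form a multigraph with a copy of each $e\in F$ of weight $c(e)-f$ and a further copy of every edge $e$ of weight $c(e)$. Its even edge sets are exactly the feasible pairs $(K,J)$, and their weight is the objective minus $f\cdot n$. So Step 2 is a minimum-weight $\emptyset$-join computation.

\begin{lem}\label{lem:price}
Let $Q$ be a cover of $V$ by $p$ node-disjoint tours, and let $P$ be a multiset of edges with the same components as $Q$. If Algorithm~\ref{alg:price} returns $p'$ tours of total cost $C$, then $C+f\cdot p'\le c(P)+c(Q)/2+f\cdot p$.
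\end{lem}
\begin{proof}
Theorem~\ref{thm:parity}(a), applied to the complete graph, gives a $K\subseteq F$ that is even on each tour of $Q$ and has $c(K)+f\cdot\comp(K)\le c(P)+f\cdot p$. Lemma~\ref{lem:join} with $A=\emptyset$ gives an $\odd(K)$-join of cost at most $c(Q)/2$. This bounds the minimum in Step 2. For the pair chosen there, $p'=\comp(K+J)\le\comp(K)$ and $C\le c(K)+c(J)$.
\end{proof}

Theorem~\ref{thm:price} is the case $P=Q$.

\begin{proof}[Proof of Theorem~\ref{thm:depot}]
Run Algorithm~\ref{alg:price} on the clients alone, with $f=2\beta_{\max}$. Suppose it returns $p'$ tours of total cost $C$. Now add the depots as isolated nodes. As long as some component has no depot, an edge of cost at most $\beta_{\max}$ leaves it, and we add two copies of this edge. Each such step lowers the number of components without a depot. We end with an even multiset of cost at most $C+f\cdot p'$ in which every component has a depot. Shortcutting gives a feasible solution.

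Consider the $p$ tours of an optimal solution that visit a client. Let $Q$ arise from them by shortcutting past the depots, and let $P$ arise by deleting the depots. Then $c(Q)\le\OPT$ and $c(P)\le\OPT-2p\beta_{\min}$. Lemma~\ref{lem:price} gives
\[ C+f\cdot p'\le(\OPT-2p\beta_{\min})+\OPT/2+2p\beta_{\max}.\qedhere \]
\end{proof}

\section{Approximating Multiple TSP}\label{sec:main}

Fix a rational $0<\eps\le1$ and an optimal solution $Q$. Let $F^*$ consist of the $n-k$ cheapest edges of a minimum spanning tree. This is a cheapest forest with $k$ components. Put $\Lambda=c(F^*)$. The solution $Q$ contains a forest with $k$ components, and doubling $F^*$ yields a feasible solution. Hence
\[ \Lambda\le\OPT\le2\Lambda. \]
We may assume $\Lambda>0$, since otherwise the doubled forest is optimal. Let $\theta>0$ be the largest cost of an edge of $F^*$. With $a$ as in Theorem~\ref{thm:partition}, we distinguish two cases according to whether
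\begin{equation}\label{eq:short}
\theta\le\frac{\eps^2\Lambda}{a\ln n}.
\end{equation}

\subsection{When All Forest Edges Are Short}

If a multigraph on $V$ has more than $k$ components, then some edge of $F^*$ joins two of them. Adding two copies of this edge preserves all parities. So each surplus component can be removed at cost at most $2\theta$.

\begin{alg}[Short forest edges]\label{alg:short}\leavevmode
\begin{enumerate}
\item Sample a partition of $V$ by Theorem~\ref{thm:partition} with $\Delta=\eps\Lambda$. Let $F$ consist of a minimum spanning tree of each part.
\item Put $\delta=\eps\Lambda/n^2$. Form a multigraph with a \emph{forest copy} of each $e\in F$, of weight $n\lceil c(e)/\delta\rceil+1$, and a \emph{join copy} of each edge $e$ of the complete graph, of weight $n\lceil c(e)/\delta\rceil$. Omit all copies of edges that cost more than $4\Lambda$.
\item For each integer $W$ from $0$ to the total weight, search for an even edge set of weight exactly $W$ using Lemma~\ref{lem:exact}.
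\item To each set found, and to the empty set, add doubled edges of $F^*$ between different components until at most $k$ components remain. Shortcut the cheapest result.
\end{enumerate}
\end{alg}

All weights are $O(n^3/\eps)$, so the algorithm runs in polynomial time. Note that join copies may run between different parts.

Let $u$ be the number of edges of $Q$ whose ends lie in different parts, counted with multiplicity.

\begin{lem}\label{lem:pair}
For every outcome of Step 1, there are a $K\subseteq F$ and an $\odd(K)$-join $J$ with $\comp(K)\le k+u$ and $c(K)+c(J)\le\frac32\OPT+\eps\Lambda$.
\end{lem}
\begin{proof}
Let $G$ be the disjoint union of the complete graphs on the parts, and let $P$ consist of the edges of $Q$ that lie in $G$. Then $\comp(P)\le k+u$. Theorem~\ref{thm:parity}(b) gives a $K\subseteq F$ with $\comp(K)\le k+u$ and $c(K)\le c(P)\le\OPT$.

If $K$ is even on every component of $P$, let $A=\emptyset$. Otherwise let $A$ consist of one edge between the two exceptional components. They lie in the same part, so $c(A)\le\eps\Lambda$.

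Every component of $Q+A$ is a union of components of $P$ and contains both exceptions or neither. So $K$ is even on it. Lemma~\ref{lem:join} now gives a join $J$ with $c(J)\le\eps\Lambda+\OPT/2$.
\end{proof}

\begin{lem}\label{lem:short}
If \eqref{eq:short} holds, then with probability at least $1/4$ Algorithm~\ref{alg:short} returns a solution of cost at most $(3/2+10\eps)\cdot\OPT$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:partition},
\[ \mathbf{E}[u]\le\frac{a\ln n\cdot\OPT}{\eps\Lambda}\le\frac{2a\ln n}{\eps}. \]
By Markov's inequality, $u\le4a\ln n/\eps$ with probability at least $1/2$. Fix such a partition. Then \eqref{eq:short} gives $2\theta u\le8\eps\Lambda$.

Take $K$ and $J$ from Lemma~\ref{lem:pair}. Their total cost is at most $3\Lambda+\eps\Lambda\le4\Lambda$, so none of their edges is omitted in Step 2. The forest copies of $K$ and the join copies of $J$ therefore form an even set of some weight $W$. With probability at least $1/2$, Step 3 finds an even set of this weight. Let it consist of forest copies $K'$ and join copies $J'$.

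Both $|K|$ and $|K'|$ are smaller than $n$ and congruent to $W$ modulo $n$. So $|K'|=|K|$, and
\[ \comp(K'+J')\le\comp(K')=\comp(K)\le k+u. \]
It also follows that the sum of the values $\lceil c(e)/\delta\rceil$ is the same over $K'+J'$ as over $K+J$. Since $|K|+|J|\le n^2$, we get
\[ c(K')+c(J')\le c(K)+c(J)+\delta n^2\le\tfrac32\OPT+2\eps\Lambda. \]
Step 4 adds at most $2\theta u\le8\eps\Lambda$ to this cost, and $\Lambda\le\OPT$.
\end{proof}

\subsection{When Some Forest Edge Is Long}

Now suppose that \eqref{eq:short} fails. Put
\[
r=\lceil1/\eps\rceil,\qquad q=\left\lceil\frac{2^{r+1}a\ln n}{\eps^2}\right\rceil,\qquad \tau_i=\frac{\theta}{2^i}\quad(1\le i\le r).
\]
For fixed $\eps$ we have $q=O(\log n)$.

\begin{lem}\label{lem:threshold}
There is a $\tau\in\{\tau_1,\dots,\tau_r\}$ such that the multiset $L$ of edges of $Q$ of cost more than $\tau$ satisfies $\tau|L|\le2\eps\cdot\OPT$ and $|L|\le q$.
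\end{lem}
\begin{proof}
Let $L_i$ be this multiset for $\tau_i$. For each edge $e$, the thresholds below $c(e)$ sum to at most $2c(e)$. Hence $\sum_{i=1}^r\tau_i|L_i|\le2\OPT$, and one of the $r$ terms is at most $2\eps\cdot\OPT$. Moreover, every $i$ has $|L_i|\le\OPT/\tau_i\le2^{r+1}\Lambda/\theta\le q$, because \eqref{eq:short} fails.
\end{proof}

For a threshold $\tau<\theta$, let $F_\tau$ consist of the edges of the minimum spanning tree that cost at most $\tau$. We call its components \emph{clusters}. By Kruskal's algorithm, every edge of cost at most $\tau$ lies inside a cluster, and $F_\tau$ is a minimum spanning tree on each cluster. Since $\tau<\theta$, the forest $F_\tau$ has fewer than $n-k$ edges, so the number $N$ of clusters exceeds $k$.

Call a multiset $B$ of edges a \emph{$\tau$-connector} if it is even on every cluster and $\comp(F_\tau+B)\le k$.

\begin{lem}\label{lem:color}
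There is a randomized algorithm with running time $2^{O(q)}$ times a polynomial that, given $\tau$, returns a $\tau$-connector or reports failure. For $\tau$ and $L$ as in Lemma~\ref{lem:threshold}, it returns one of cost at most $c(L)$ with probability at least $1/2$.
\end{lem}
\begin{proof}
Contract the clusters, and let $d$ be the shortest-path metric of the resulting multigraph. Call a family of disjoint tours $Z_1,\dots,Z_s$ in this metric \emph{sufficient} if $\sum_j(|Z_j|-1)\ge N-k$, where $|Z_j|$ is the number of clusters on $Z_j$.

Given a sufficient family, replace each of its edges by a shortest path. This produces closed walks in the contracted multigraph, so the corresponding original edges are even on every cluster. Together with $F_\tau$ they leave at most $k$ components. Hence they form a $\tau$-connector of cost $\sum_jd(Z_j)$.

Under the contraction, $Q$ remains even and has at most $k$ components, and all edges of $Q\setminus L$ become loops. Discard all loops. Each cluster that is not isolated has degree at least two, so there are at most $|L|\le q$ such clusters. Shortcutting an Euler tour of each nontrivial component gives a sufficient family on at most $q$ clusters, of cost at most $c(L)$.

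It remains to find a family that is as cheap. Color the clusters independently and uniformly with $q$ colors. With probability at least $q!/q^q\ge e^{-q}$, the clusters of the family above receive distinct colors.

For each nonempty set $I$ of colors, compute a cheapest tour that uses exactly one cluster of each color in $I$ and no other cluster. This is the usual dynamic program over paths, whose state consists of the first cluster, the last cluster and the set of colors used. A second dynamic program selects disjoint color sets $I_1,\dots,I_s$ with $\sum_j(|I_j|-1)\ge N-k$ and minimum total tour cost. Its state consists of the union of the sets selected so far and their number. Tours on disjoint color sets are disjoint, so the result is a sufficient family. Keeping the best result of $\lceil e^q\rceil$ independent colorings succeeds with probability at least $1-1/e$.
\end{proof}

\begin{alg}[A long forest edge]\label{alg:long}\leavevmode
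\begin{enumerate}
\item For each $\tau\in\{\tau_1,\dots,\tau_r\}$, search for a $\tau$-connector $B$ using Lemma~\ref{lem:color}.
\item For each connector found, compute a minimum-cost $\odd(F_\tau+B)$-join $J$.
\item Shortcut the cheapest of the multisets $F_\tau+B+J$ and $F^*+F^*$.
\end{enumerate}
\end{alg}

\begin{lem}\label{lem:long}
If \eqref{eq:short} fails, then with probability at least $1/2$ Algorithm~\ref{alg:long} returns a solution of cost at most $(3/2+4\eps)\cdot\OPT$.
\end{lem}
\begin{proof}
Every multiset in Step 3 is even and has at most $k$ components. Take $\tau$ and $L$ from Lemma~\ref{lem:threshold}. With probability at least $1/2$, the connector found for $\tau$ has $c(B)\le c(L)$. Assume that this happens.

The graph $(V,Q\setminus L)$ has at most $k+|L|$ components, each inside a cluster. So there is a set $A\subseteq F_\tau$ of at most $k+|L|-N\le|L|$ edges such that the components of $(Q\setminus L)+A$ are exactly the clusters. We have $c(A)\le\tau|L|$, and minimality of $F_\tau$ gives
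\[ c(F_\tau)\le\OPT-c(L)+\tau|L|. \]

Both $F_\tau$ and $B$ are even on every cluster, and every component of $Q+A$ is a union of clusters. Lemma~\ref{lem:join} therefore applies to $F_\tau+B$ and shows $c(J)\le\tau|L|+\OPT/2$. Adding the three bounds gives
\[ c(F_\tau)+c(B)+c(J)\le\tfrac32\OPT+2\tau|L|\le(\tfrac32+4\eps)\cdot\OPT.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithms~\ref{alg:short} and~\ref{alg:long} with parameter $\eps/10$ and keep the cheaper solution. Both always return a feasible solution, and $2^{O(q)}=n^{2^{O(1/\eps)}}$. By Lemmas~\ref{lem:short} and~\ref{lem:long}, the cost is at most $(3/2+\eps)\cdot\OPT$ with probability at least $1/4$. The best of $n$ independent runs misses this bound with probability at most $(3/4)^n$.
\end{proof}

\section{Conclusion}

Choosing the forest together with its parity correction brings depot-free Multiple TSP from ratio $2$ to $3/2+\eps$, for any number of salesmen. Since $k=1$ is allowed, a substantially smaller ratio would also be a substantial improvement for metric TSP.

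The corresponding question for general Multi-Depot TSP is left open. Our argument uses that every additional component has the same price. With depots, this price depends on where the component lies, which is the source of the additive term in Theorem~\ref{thm:depot}. It would also be interesting to derandomize Theorem~\ref{thm:main} or to remove its $\eps$.

\end{document}
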